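\documentclass[a4paper,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem*{ThmA}{Theorem~A}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}

\title{The height zero characters in the\\ principal block determine the prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $p$ and $q$ be distinct primes and let $G$ be a finite group whose order is divisible by at least one of them. We prove that the principal $p$-block and the principal $q$-block of $G$ have different sets of height zero characters. This confirms a conjecture of Navarro, Rizo and Schaeffer Fry and provides a height zero counterpart to a theorem of Bessenrodt--Navarro--Olsson--Tiep.
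\end{abstract}

\section{Introduction}

Let $G$ be a finite group. Navarro and Willems~\cite{NW} asked whether a $p$-block of $G$ of positive defect can consist of the same irreducible characters as a $q$-block for another prime $q$. This does happen in $6.\Alt_7$ for $\{p,q\}=\{5,7\}$, but Bessenrodt, Navarro, Olsson and Tiep~\cite{BNOT} showed that it never happens for the principal blocks $B_p(G)$ and $B_q(G)$. Navarro, Rizo and Schaeffer Fry~\cite[Conjecture~B]{NRS1} conjectured that a prime divisor $p$ of $|G|$ is already determined by the smaller set
\[\X_p(G):=\{\chi\in\Irr(B_p(G)) : p\nmid\chi(1)\}\]
of height zero characters. They proved this for groups that are both $p$-solvable and $q$-solvable~\cite[Theorem~E]{NRS1}. Their sequel~\cite{NRS2} covers the simple groups and shows that the general case would follow from a further conjecture, their Conjecture~C. The latter asserts that $G$ has a nilpotent Hall $\{p,q\}$-subgroup if and only if all characters in $\X_p(G)\cup\X_q(G)$ have degree coprime to $pq$.

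In this paper we prove Conjecture~B for all finite groups.

\begin{ThmA}
Let $G$ be a finite group and let $p\ne q$ be primes. If $\X_p(G)=\X_q(G)$, then neither $p$ nor $q$ divides $|G|$.
\end{ThmA}

One inclusion is not enough, since $\X_2(\Sym_3)\subset\X_3(\Sym_3)$. Nor is it enough to compare the sets of degrees, as the cyclic group of order $pq$ shows. The two blocks of $6.\Alt_7$ mentioned above have defect one, so Theorem~A does not extend to arbitrary blocks. Our proof bypasses Conjecture~C and does not settle it.

The method is that of Giannelli, Rizo, Sambale and Schaeffer Fry~\cite{GRSS}, who studied groups with at most two degrees in $\X_p(G)$. One finds a suitable character of a simple group which is fixed by a Sylow $p$-subgroup of the automorphism group, multiplies copies of it across a minimal normal subgroup, and lifts the product to $\X_p(G)$ by a lemma of Murai. This device also appears in \cite[Section~2]{NRS2}, where Conjecture~C is assumed in order to make the Sylow subgroups commute. We remove that assumption both from the reduction and from the required statement on simple groups.

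Section~\ref{sec:red} derives Theorem~A from this statement, Proposition~\ref{simple}. The remaining two sections verify it using the classification of finite simple groups. For the symmetric and alternating groups we show that the hook characters alone tell any two primes apart (Proposition~\ref{hooks}).

\section{Reduction to simple groups}\label{sec:red}

Let $S$ be a non-abelian simple group. We call $\theta\in\Irr(S)$ \emph{$p$-stable} if it is fixed by some Sylow $p$-subgroup of $\Aut(S)$, that is, if its $\Aut(S)$-orbit has length coprime to $p$. The next result is proved in Sections~\ref{sec:alt} and~\ref{sec:lie}. For groups with commuting Sylow $p$- and $q$-subgroups it is due to Navarro, Rizo and Schaeffer Fry~\cite[Theorem~2.1]{NRS2}.

\begin{Prop}\label{simple}
Let $S$ be a finite non-abelian simple group and let $p\ne q$ be prime divisors of $|S|$. Then, possibly after interchanging $p$ and $q$, there is a $p$-stable character $\theta\in\X_p(S)\setminus\X_q(S)$.
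\end{Prop}

If $M\unlhd G$, then $B_p(G)$ covers only the block $B_p(M)$. Hence the irreducible constituents of $\chi_M$ lie in $\X_p(M)$ for every $\chi\in\X_p(G)$. We use this without further comment.

For a character $\psi$ of $G$ we put
\[\sigma_p(\psi):=\sum_{g\in G\ p\text{-regular}}\psi(g).\]
This algebraic integer is fixed by all Galois automorphisms, so $\sigma_p(\psi)\in\mathbb{Z}$. If $P$ is a Sylow $p$-subgroup of $G$, then $\C_G(P)=\Z(P)\times K$, where $K$ consists of the $p$-regular elements of $\C_G(P)$. The following facts go back to Brauer and Murai (see \cite[Chapter~3]{Navarro} and \cite[Lemma~4.3]{Murai}). We include the short proofs.

\begin{Lem}\label{crit}
Let $\chi\in\Irr(G)$, let $H\le G$ and let $K$ be as above.
\begin{enumerate}[(i)]
\item If $\sigma_p(\chi)\ne0$, then $\chi\in\Irr(B_p(G))$.
\item We have $\chi\in\X_p(G)\iff p\nmid\sigma_p(\chi)\iff p\nmid[\chi_K,1_K]$.
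\item If $\psi$ is a character of $H$, then $\sigma_p(\psi^G)=|G:H|\,\sigma_p(\psi)$.
\item If $p\nmid|G:H|$ and $\psi\in\X_p(H)$, then some character in $\X_p(G)$ lies over $\psi$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) is contained in \cite[Theorem~3.19]{Navarro}. The group $P$ acts by conjugation on the $p$-regular elements of $G$, with fixed point set $K$. Therefore
\[\sigma_p(\chi)\equiv|K|\,[\chi_K,1_K]\pmod p,\]
which gives the second equivalence in (ii). For the first one we may assume by (i) that $\chi$ lies in $B_p(G)$. Evaluating the central characters of $\chi$ and $1_G$ on the sum of all $p$-regular elements shows that $\sigma_p(\chi)/\chi(1)$ is an integer congruent to $\sigma_p(1_G)\equiv|K|$ modulo $p$. Hence $p\mid\sigma_p(\chi)$ if and only if $p\mid\chi(1)$.

Part (iii) is Frobenius reciprocity, applied to the characteristic function of the $p$-regular elements. In the situation of (iv) we obtain $p\nmid\sigma_p(\psi^G)$. Since $\sigma_p$ is additive, some irreducible constituent of $\psi^G$ lies in $\X_p(G)$ by (ii).
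\end{proof}

The next lemma handles all minimal normal subgroups whose order is not divisible by $pq$. The use of the Isaacs--Smith theorem follows \cite[Section~2]{NRS2}; for the passage to the quotient, compare \cite{NST}.

\begin{Lem}\label{quot}
Let $N$ be a minimal normal subgroup of $G$ which lies in the kernel of every character in $\X_p(G)$. Then $\X_p(G)=\X_p(G/N)$. Moreover, if $p$ divides $|G|$, then $p$ divides $|G/N|$.
\end{Lem}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$. By Lemma~\ref{crit}(iv), every $\psi\in\X_p(PN)$ has $N$ in its kernel. Thus $\psi$ is a character of $p'$-degree of the $p$-group $PN/N$, and so it is linear. Isaacs and Smith~\cite[Corollary~3]{IS} proved that a group $H$ has a normal $p$-complement if all characters in $\X_p(H)$ are linear. Hence $PN$ and $N$ have normal $p$-complements. By minimality, $N$ is a $p'$-group or a $p$-group. In the first case the second claim is trivial and the first follows from \cite[Theorem~9.9(c)]{Navarro}.

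Suppose that $N$ is a $p$-group. Then $\X_p(PN)=\X_p(P)$ is the set of all linear characters of $P$, whence $N\le P'\le\Phi(P)$. In particular $N<P$, which proves the second claim. Let $K$ be the group of $p$-regular elements of $\C_G(P)$. Every $p$-regular element of $\C_{G/N}(P/N)$ has the form $xN$ with $x$ $p$-regular. Such an $x$ normalizes $P$ and acts trivially on $P/\Phi(P)$, so $x\in K$ by coprime action. Consequently $KN/N\cong K$ is the group of $p$-regular elements of $\C_{G/N}(P/N)$. For $\chi\in\Irr(G/N)$ we have $[\chi_K,1_K]=[\chi_{KN/N},1_{KN/N}]$. By Lemma~\ref{crit}(ii), $\chi\in\X_p(G)$ if and only if $\chi\in\X_p(G/N)$. As $\X_p(G)\subseteq\Irr(G/N)$, the two sets coincide.
\end{proof}

We also need the construction from the proof of \cite[Theorem~2.4]{GRSS} (see also \cite[Lemma~2.2]{NRS2}).

\begin{Lem}\label{lift}
Let $N=S_1\times\dots\times S_t\unlhd G$, where the $S_i$ are isomorphic to the non-abelian simple group $S=S_1$. Let $\theta\in\X_p(S)$ be $p$-stable. Then some $\chi\in\X_p(G)$ lies over an $\Aut(S)$-conjugate of $\theta$.
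\end{Lem}
\begin{proof}
Let $\Delta_i\subseteq\Irr(S_i)$ be the set of images of $\theta$ under all isomorphisms $S\to S_i$. Then $p\nmid|\Delta_i|$. A Sylow $p$-subgroup $P$ of $G$ permutes the set
\[\{\tau_1\times\dots\times\tau_t:\tau_i\in\Delta_i\}\subseteq\Irr(N),\]
whose size is coprime to $p$. Hence $P$ fixes some member $\tau=\tau_1\times\dots\times\tau_t$. Since $N$ is perfect and $p\nmid\tau(1)$, the character $\tau$ has an extension $\psi\in\Irr(PN)$ by \cite[Corollary~8.16]{Isaacs}. All $p$-regular elements of $PN$ lie in $N$, so
\[\sigma_p(\psi)=\sigma_p(\tau_1)\cdots\sigma_p(\tau_t)\not\equiv0\pmod p.\]
Thus $\psi\in\X_p(PN)$, and Lemma~\ref{crit}(iv) provides $\chi\in\X_p(G)$ over $\psi$. This character lies over $\tau_1$.
\end{proof}

\begin{Thm}\label{reduction}
Proposition~\ref{simple} implies Theorem~A.
\end{Thm}
\begin{proof}
Suppose that $\X_p(G)=\X_q(G)$. We argue by induction on $|G|$ and may assume that $G\ne1$. Let $N$ be a minimal normal subgroup of $G$.

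\textbf{Case 1:} $pq\nmid|N|$.\\
By symmetry we may assume that $q\nmid|N|$. Then $N$ lies in the kernel of every character in $B_q(G)$, and therefore in the kernel of every character in $\X_p(G)=\X_q(G)$. Lemma~\ref{quot} applies to both primes and yields
\[\X_p(G/N)=\X_p(G)=\X_q(G)=\X_q(G/N).\]
By induction, $|G/N|$ is coprime to $pq$. The second part of Lemma~\ref{quot} now shows that $|G|$ is coprime to $pq$.

\textbf{Case 2:} $pq\mid|N|$.\\
Here $N$ is a direct product of copies of a non-abelian simple group $S\unlhd N$ of order divisible by $pq$. After interchanging $p$ and $q$ if necessary, Proposition~\ref{simple} gives a $p$-stable character $\theta\in\X_p(S)\setminus\X_q(S)$. By Lemma~\ref{lift}, some $\chi\in\X_p(G)$ lies over $\theta^a$ for some $a\in\Aut(S)$. Since $\chi\in\X_q(G)$ and $S\unlhd N\unlhd G$, we get $\theta^a\in\X_q(S)$. But $\X_q(S)$ is $\Aut(S)$-invariant, so $\theta\in\X_q(S)$. This contradiction shows that Case~2 does not occur.
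\end{proof}

\section{Alternating groups}\label{sec:alt}

Let $n\ge5$. For $0\le k\le n-1$ let $\chi_k\in\Irr(\Sym_n)$ be the character labeled by the hook partition $(n-k,1^k)$. It has degree $\binom{n-1}{k}$. Its restriction to $\Alt_n$ is irreducible unless $2k=n-1$, in which case it is the sum of two conjugate characters \cite[2.5.7]{JK}. For a prime $p\le n$ we define
\[H_p:=\{k : p\nmid\chi_k(1)\text{ and the constituents of }(\chi_k)_{\Alt_n}\text{ lie in }B_p(\Alt_n)\}.\]
Hooks are the simplest of the partitions used in \cite[Section~3]{GRSS} to produce height zero characters in a prescribed block. They also occur, together with other partitions, in the proof of Conjecture~C for $\Alt_n$ in \cite{NRS2}. We write $m_p$ for the $p$-part of a positive integer $m$.

\begin{Lem}\label{Hp}
Let $p\le n$ be a prime and let $a\in\{0,\dots,p-1\}$ be the residue of $n$ modulo $p$.
\begin{enumerate}[(i)]
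\item Suppose that $a=0$, and let $c\in\{1,\dots,p-1\}$ be the residue of $n/n_p$ modulo $p$. Then $cn_p$ is the least non-negative integer outside $H_p$. If $k\in H_p$ and $p\nmid k$, then $k-1\in H_p$.
\item Suppose that $a>0$, and put $u:=(n-a)_p\ge p$. Then $u\in H_p$ and $H_p\cap\{0,\dots,u-1\}=\{0,a-1\}$. If $a=1$, then every element of $H_p$ is divisible by $p$.
\end{enumerate}
\end{Lem}
\begin{proof}
The blocks of $\Sym_n$ covering $B_p(\Alt_n)$ are those of the trivial character and of the sign character. By Nakayama's rule \cite[6.1.21]{JK}, the block condition in the definition of $H_p$ therefore says that $(n-k,1^k)$ has $p$-core $(a)$ or $(1^a)$.

Let $x$ and $y$ be the residues of $n-1-k$ and $k$ modulo $p$. Removing $p$-hooks from the arm and the leg of $(n-k,1^k)$ leaves $(x+1,1^y)$. If $a=0$, this is a hook of size $p$, so the block condition always holds. If $a>0$, it is a $p$-core, and the block condition holds if and only if $x=0$ or $y=0$. Equivalently, $k\equiv a-1$ or $k\equiv0\pmod p$.

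By Lucas' theorem, $p\nmid\binom{n-1}{k}$ if and only if each $p$-adic digit of $k$ is at most the corresponding digit of $n-1$. If $a=0$ and $n_p=p^j$, then $n-1$ has the digit $p-1$ in positions $0,\dots,j-1$ and the digit $c-1$ in position $j$. This gives (i). If $a>0$ and $u=p^j$, then $n-1$ has the digit $a-1$ in position $0$, zeros in positions $1,\dots,j-1$, and a non-zero digit in position $j$. This gives (ii).
\end{proof}

\begin{Prop}\label{hooks}
If $p,q\le n$ are distinct primes, then $H_p\ne H_q$.
\end{Prop}
\begin{proof}
Assume that $H_p=H_q$. Let $a$ and $b$ be the residues of $n$ modulo $p$ and $q$, and put $u:=(n-a)_p$ and $v:=(n-b)_q$. Up to symmetry there are three cases, and we apply Lemma~\ref{Hp} in each.

Suppose that $a=b=0$. Then $cn_p=c'n_q$ for some $0<c<p$ and $0<c'<q$. Hence $q\mid c$ and $p\mid c'$, so that $q<p<q$.

Suppose that $a=0$ and $b>0$. Then $v\in H_q=H_p$ and $p\nmid v$, so $v-1\in H_p=H_q$. This forces $v-1\in\{0,b-1\}$, which is impossible because $v\ge q>b$.

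Suppose finally that $a,b>0$, and assume without loss of generality that $u<v$. Then $u\in H_q$ implies $u=b-1$, and $u$ is the least positive element of $H_q=H_p$. Since $a-1\in H_p$ and $a-1<u$, we must have $a=1$. But then $p$ divides every element of $H_p$, including the $q$-power $v$. This is again a contradiction.
\end{proof}

\begin{Prop}\label{alt}
Proposition~\ref{simple} holds for $S=\Alt_n$ with $n\ge5$ and $n\ne6$.
\end{Prop}
\begin{proof}
We have $\Aut(S)=\Sym_n$. Let $\theta_k$ be an irreducible constituent of $(\chi_k)_S$ and let $\ell\le n$ be a prime. If $\ell$ is odd or $n$ is even, then $\theta_k$ is $\ell$-stable, and $\theta_k\in\X_\ell(S)$ if and only if $k\in H_\ell$. Hence Proposition~\ref{hooks} gives the claim whenever $pq$ is odd or $n$ is even.

It remains to treat the case where $n$ is odd and, say, $q=2$. By Lemma~\ref{Hp}, $H_p$ contains an odd number $k$: take $k=1$ if $p\mid n$, and $k=u$ otherwise. Then $\theta_k\in\X_p(S)$ is $p$-stable. The partition $(n-k,1^k)$ has $2$-core $(2,1)$, so $\theta_k$ does not lie in $B_2(S)$.
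\end{proof}

The group $\Alt_6\cong\mathrm{PSL}_2(9)$ is treated below as a group of Lie type.

\section{Sporadic groups and groups of Lie type}\label{sec:lie}

\begin{Prop}\label{spor}
Proposition~\ref{simple} holds if $S$ is a sporadic group or the Tits group ${}^2F_4(2)'$.
\end{Prop}
\begin{proof}
We first note that $\X_p(S)\ne\X_q(S)$. If a Sylow $p$-subgroup of $S$ commutes with a Sylow $q$-subgroup, this is part of \cite[Theorem~2.1]{NRS2}. Otherwise, \cite[Theorem~E]{NRS2} (Conjecture~C for simple groups) gives a character in $\X_p(S)$ of degree divisible by $q$, or one in $\X_q(S)$ of degree divisible by $p$. Since $|\Out(S)|\le2$, every irreducible character of $S$ is $\ell$-stable for every odd prime $\ell$. So we are done unless $|\Out(S)|=2$ and one of the primes, say $p$, equals $2$.

Table~\ref{tab} lists the groups with $|\Out(S)|=2$, together with some odd character degrees taken from \cite{Atlas}. Each listed degree belongs to exactly one irreducible character, which is therefore $\Aut(S)$-invariant. The centralizer orders in \cite{Atlas} show that no non-trivial element of odd order centralizes a Sylow $2$-subgroup of $S$. By Lemma~\ref{crit}(ii), all these characters lie in $\X_2(S)$. Every odd prime divisor $q$ of $|S|$ divides a listed degree, except when $(S,q)$ is $(J_3,3)$ or $(O'N,5)$. In these two cases it suffices to find a character of even degree in $\X_q(S)$.

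In $J_3$, no non-trivial $3$-regular element centralizes a Sylow $3$-subgroup. Hence the character of degree $2432=2^7\cdot19$ lies in $\X_3(J_3)$. The group $O'N$ has Sylow $5$-subgroups of order $5$ and a single class of elements $y$ of order $5$. By Brauer's theory of blocks of defect one, its principal $5$-block consists of five characters of $5'$-degree, each with value $\pm1$ at $y$. Block orthogonality gives $\sum\chi(1)\chi(y)=0$, the sum being over these five characters. So their degrees cannot all be odd.
\end{proof}

\begin{table}[ht]\centering\small
\caption{Degrees of some $\Aut(S)$-invariant characters in $\X_2(S)$}\label{tab}
\begin{tabular}{|c|l|}
\hline
$S$ & Degrees\\ \hline\hline
$M_{12}$ & $45=3^2\cdot5$,\quad $99=3^2\cdot11$\\
$M_{22}$ & $231=3\cdot7\cdot11$,\quad $385=5\cdot7\cdot11$\\
$J_2$ & $63=3^2\cdot7$,\quad $175=5^2\cdot7$\\
$J_3$ & $1615=5\cdot17\cdot19$\\
$HS$ & $175=5^2\cdot7$,\quad $231=3\cdot7\cdot11$\\
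$McL$ & $231=3\cdot7\cdot11$,\quad $9625=5^3\cdot7\cdot11$\\
$Suz$, $Fi_{22}$ & $1001=7\cdot11\cdot13$,\quad $10725=3\cdot5^2\cdot11\cdot13$\\
$He$ & $17493=3\cdot7^3\cdot17$,\quad $20825=5^2\cdot7^2\cdot17$\\
$O'N$ & $58653=3^2\cdot7^3\cdot19$,\quad $116963=7^3\cdot11\cdot31$\\
$HN$ & $5332635=3^6\cdot5\cdot7\cdot11\cdot19$\\
$Fi_{24}'$ & $8671=13\cdot23\cdot29$,\quad $35873145=3^3\cdot5\cdot7^2\cdot11\cdot17\cdot29$\\
${}^2F_4(2)'$ & $325=5^2\cdot13$,\quad $675=3^3\cdot5^2$\\ \hline
\end{tabular}
\end{table}

From now on $S$ is a simple group of Lie type in characteristic $r$, other than the Tits group. We regard $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\mathrm{PSL}_2(9)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$ respectively. Then $S$ is the derived subgroup of $G:=\bG^F$, where $\bG$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Let $(\bG^*,F^*)$ be dual to $(\bG,F)$ and put $G^*:=(\bG^*)^{F^*}$. As $\bG^*$ is simply connected, its semisimple elements have connected centralizers.

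The quotient $G/S$ is abelian of order $d:=|\Z(G^*)|$, and $r\nmid d$. If $d$ has two distinct prime divisors, then $S=\mathrm{PSL}_n^\epsilon(r^f)$ and $d=\gcd(n,r^f-\epsilon)$. Here $\epsilon=1$ stands for the linear groups and $\epsilon=-1$ for the unitary groups.

We recall three standard facts on the semisimple characters $\chi_s\in\Irr(G)$. These are in bijection with the conjugacy classes of semisimple elements $s\in G^*$.
\begin{enumerate}[(S1)]
\item The degree of $\chi_s$ is $|G^*:\C_{G^*}(s)|_{r'}$. Up to a global sign, $\chi_s$ is a linear combination with positive coefficients of the Deligne--Lusztig characters $R_{\bT}^{\bG}(\vartheta)$, where $(\bT,\vartheta)$ runs over the geometric conjugacy class corresponding to $s$. Each such $\vartheta$ has the same order as $s$. (See \cite[Theorem~10.7]{DL} and \cite[Section~8.4]{Carter}.)
\item There is an isomorphism $\Z(G^*)\to\Irr(G/S)$, $z\mapsto\hat z$, and $\hat z\chi_s=\chi_{sz}$. (See \cite[Proposition~13.30]{DM}.)
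\item The group $\Aut(S)$ is generated by its normal subgroup $G$ together with field and graph automorphisms. The latter are induced by bijective endomorphisms $\varphi$ of $\bG$ commuting with $F$, and $\chi_s\circ\varphi=\chi_{\varphi^*(s)}$, where $\varphi^*$ is dual to $\varphi$. (See \cite[Section~2.5]{GLS}, \cite[Corollary~2.5]{NTT} and \cite[Proposition~7.2]{Taylor}.)
\end{enumerate}
Since $\varphi^*$ restricts to an automorphism of $G^*$, the action of $\Aut(S)$ on the characters $\chi_s$ preserves the order of $s$ and the size of its class.

The next lemma is a consequence of results of Brou\'e--Michel~\cite{BM} and Hiss~\cite{Hiss90}. We give a direct argument, which includes the Suzuki and Ree groups.

\begin{Lem}\label{semi}
Let $\ell\ne r$ be a prime and let $s\in G^*$ be semisimple.
\begin{enumerate}[(i)]
\item If $s$ is an $\ell$-element, then $\chi_s\in\Irr(B_\ell(G))$.
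\item If the coset $s\Z(G^*)$ contains no $\ell$-element, then no constituent of $(\chi_s)_S$ lies in $\X_\ell(S)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\delta$ be the characteristic function of the $\ell$-regular elements of $G$. Its value at $g$ depends only on the semisimple part of $g$. For an $F$-stable maximal torus $\bT$ and $T:=\bT^F$ we therefore have
\[[R_{\bT}^{\bG}(\vartheta),\delta]=[\vartheta,\delta_T]\]
by \cite[Corollary~12.7]{DM}. The right hand side is $1/|T|_\ell$ if $\vartheta$ has $\ell$-power order, and it is $0$ otherwise. By (S1), $\sigma_\ell(\chi_s)=|G|\,[\chi_s,\delta]$ is non-zero if and only if $s$ is an $\ell$-element. Now (i) follows from Lemma~\ref{crit}(i).

For (ii), let $\theta$ be an irreducible constituent of $(\chi_s)_S$. Since $G/S$ is abelian, every irreducible constituent of $\theta^G$ has the form $\hat z\chi_s=\chi_{sz}$ with $z\in\Z(G^*)$. Hence $|G:S|\,\sigma_\ell(\theta)=\sigma_\ell(\theta^G)=0$, and $\theta\notin\X_\ell(S)$ by Lemma~\ref{crit}(ii).
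\end{proof}

We begin with two non-defining primes. The idea of separating the two blocks by a semisimple character $\chi_s$, with $s$ of order $p$, is taken from \cite[Theorem~2.1]{NRS2}. There the Sylow subgroups are abelian and only field automorphisms have to be considered.

\begin{Prop}\label{cross}
Proposition~\ref{simple} holds for $S$ if $r\notin\{p,q\}$.
\end{Prop}
\begin{proof}
\textbf{Case 1:} One of the two primes, say $p$, does not divide $d$.\\
Let $P$ be a Sylow $p$-subgroup of $\Aut(S)$. Since $p$ divides $|G^*|=|G|$, the number of elements of order $p$ in $G^*$ is congruent to $-1$ modulo $p$. Thus
\[\sum_s|G^*:\C_{G^*}(s)|\equiv-1\pmod p,\]
where $s$ runs over representatives of the classes of elements of order $p$. By (S3), $P$ permutes the corresponding characters $\chi_s$, and the summands are constant on the orbits. Hence there is an element $s$ of order $p$ such that $\chi_s$ is $P$-invariant and $p\nmid|G^*:\C_{G^*}(s)|$. By (S1) and Lemma~\ref{semi}(i), $\chi_s\in\X_p(G)$.

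The irreducible constituents of $(\chi_s)_S$ lie in $\X_p(S)$, and their number divides $d$. So $P$ fixes one of them, say $\theta$. Since $p\nmid|\Z(G^*)|$, every element of $s\Z(G^*)$ has order divisible by $p$. Lemma~\ref{semi}(ii) shows that $\theta\notin\X_q(S)$.

\textbf{Case 2:} $pq\mid d$.\\
Here $G^*=\mathrm{SL}_n^\epsilon(r^f)$, and $pq$ divides both $n$ and $r^f-\epsilon$. We may assume that $p$ is odd. Let $m:=n_p$, so that $p\le m<n$, and let $\zeta\in\overline{\mathbb{F}}_r^\times$ have order $p$. Put
\[s:=\operatorname{diag}(\zeta I_m,I_{n-m})\in G^*,\]
with respect to an orthonormal basis if $\epsilon=-1$. Up to sign, $\chi_s(1)$ is the Gaussian binomial coefficient for $(n,m)$ evaluated at $\epsilon r^f$. As $\epsilon r^f\equiv1\pmod p$, we get
\[\pm\chi_s(1)\equiv\binom nm\equiv\frac nm\not\equiv0\pmod p.\]
Hence $\chi_s\in\X_p(G)$ by Lemma~\ref{semi}(i).

If $sz$ is conjugate to $s$ for a scalar $z$, then multiplication by $z$ permutes $\{1,\zeta\}$. Since $\zeta^2\ne1$, this forces $z=1$. By (S2), $\theta:=(\chi_s)_S$ is irreducible, and so $\theta\in\X_p(S)$.

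The standard generator $\varphi$ of the field automorphisms sends $\chi_s$ to $\chi_{s^r}$. Thus the orbit of $\theta$ under $G\langle\varphi\rangle$ has length dividing $p-1$. This subgroup has index at most $2$ in $\Aut(S)$, so $\theta$ is $p$-stable. Finally, $s$ has order $p$ modulo $\Z(G^*)$, and Lemma~\ref{semi}(ii) gives $\theta\notin\X_q(S)$.
\end{proof}

\begin{Prop}\label{defining}
Proposition~\ref{simple} holds for $S$ if $r\in\{p,q\}$.
\end{Prop}
\begin{proof}
Say $p=r$. The Steinberg character of $S$ is $\Aut(S)$-invariant and has degree $|S|_p$. If it lies in $B_q(S)$, then it is a $q$-stable member of $\X_q(S)\setminus\X_p(S)$ and we are done.

By the main theorem of \cite{Hiss10}, it does lie in $B_q(S)$ whenever $\bG$ has type $B_2$, $G_2$ or $F_4$, including the Suzuki and Ree groups. We exclude these types from now on. Then $S$ is defined over a field $\mathbb{F}_{r^f}$, and all graph automorphisms come from symmetries of the Dynkin diagram. Let $e$ be the order of $r^f$ modulo $q$ (modulo $4$ if $q=2$). By \cite[Theorem~1.4]{BLP}, the Steinberg character lies in $B_q(S)$ if $e$ is a regular number of $(\bG,F)$. The numbers $1$ and $2$ are always regular, so we may assume that $q\ge5$.

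Fix a maximal torus $\bT^*$ and a Borel subgroup of $\bG^*$ containing it, with respect to which the field and graph endomorphisms are standard. Let $\rho\colon\overline{\mathbb{F}}_r^\times\to\bT^*$ be the sum of the positive coroots, so that $\alpha(\rho(t))=t^2$ for every simple root $\alpha$. Choose $\zeta\in\overline{\mathbb{F}}_r^\times$ of order $3$ if $r\ne3$, and of order $4$ if $r=3$. Put $s_0:=\rho(\zeta)$. Modulo $\Z(\bG^*)$, the element $s_0$ has the same order as $\zeta^2$, namely $3$ or $2$.

The graph automorphisms fix $s_0$. The standard field endomorphism maps $s_0$ to $s_0^r=s_0^{\pm1}$, and the longest element of the Weyl group inverts $s_0$. Hence the $\bG^*$-class of $s_0$ is stable under all field and graph endomorphisms, and in particular under $F^*$. Since $\C_{\bG^*}(s_0)$ is connected, the Lang--Steinberg theorem shows that this class meets $G^*$ in a single $G^*$-class. Let $s$ be an element of it. By (S3), $\chi_s$ is $\Aut(S)$-invariant.

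The number of irreducible constituents of $(\chi_s)_S$ divides $d$ and is thus coprime to $p=r$. So one of them, say $\theta$, is $p$-stable. By (S1) we have $p\nmid\theta(1)$. All irreducible characters of $S$ other than the Steinberg character lie in $B_r(S)$ by \cite{Humphreys}, whence $\theta\in\X_p(S)$. Since $q\ge5$, the coset $s\Z(G^*)$ contains no $q$-element, and $\theta\notin\X_q(S)$ by Lemma~\ref{semi}(ii).
\end{proof}

By the classification of finite simple groups, Propositions~\ref{alt}, \ref{spor}, \ref{cross} and~\ref{defining} cover every case of Proposition~\ref{simple}. In view of Theorem~\ref{reduction}, Theorem~A is proved.

\end{document}
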